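\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor=blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dA}{\,\mathrm{d}A}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{CorollaryLetter}[TheoremLetter]{Corollary}
\newtheorem{QuestionLetter}[TheoremLetter]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The $L^p$ range of the Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $L^p$ bounds for the Bergman projection need not self-improve. For every $2<p<\infty$ we construct a bounded pseudoconvex domain in $\CC^2$ whose Bergman projection is bounded on $L^s$ exactly when $p'\leq s\leq p$. This completes the description of the possible ranges of boundedness in each dimension $n\geq 2$. We also prove that there is no such example in one variable.
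\end{abstract}

\keywords{Bergman projection, pseudoconvex domains, weighted norm inequalities, self-improvement}
\subjclass[2020]{Primary: 32A25; Secondary: 32A36, 30H20, 42B20}

\maketitle

\section{Introduction}

\subsection{Self-improvement for the Bergman projection}
The following openness problem arises in the $L^p$ theory of holomorphic functions:
\begin{equation}\tag{O}\label{O}
\begin{array}{c}
\text{\emph{If the Bergman projection of a domain is bounded on $L^p$ for some $p>2$,}}\\
\text{\emph{must it be bounded on $L^{p+\varepsilon}$ for some $\varepsilon>0$?}}
\end{array}
\end{equation}
For a bounded domain $\Omega\subseteq\CC^n$, the Bergman projection $P_\Omega$ is the orthogonal projection of $L^2(\Omega)$ onto its subspace $A^2(\Omega)$ of holomorphic functions. We let $I(\Omega)$ be the set of $1<s<\infty$ for which there is a $C>0$ with
\[
\|P_\Omega f\|_{L^s(\Omega)}\leq C\|f\|_{L^s(\Omega)},\quad f\in L^2(\Omega)\cap L^s(\Omega).
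\]
By duality and interpolation, $I(\Omega)$ is an interval that contains $2$ and is invariant under $s\mapsto s'=s/(s-1)$. We call such subintervals of $(1,\infty)$ \emph{symmetric}. Thus \eqref{O} asks whether $I(\Omega)$ is always open or equal to $\{2\}$.

The interval has been computed for many classes of domains, see the survey \cite{Ze20}.
\begin{itemize}
\item It is $(1,\infty)$ for smooth strongly pseudoconvex domains \cite{PS77} and for smooth convex domains of finite type \cite{MS94}.
\item It is $(\frac43,4)$ for the Hartogs triangle \cite{CZ16}. A weak-type bound survives at the upper endpoint \cite{HW20}.
\item For generalized Hartogs triangles it is open if the exponent is rational, and $\{2\}$ otherwise \cite{EM17}. It is open for all monomial polyhedra \cite{BCEM22}.
\item Zeytuncu \cite{Ze13} constructed Hartogs domains for which it is $\{2\}$, or $(p',p)$ with $p>2$ prescribed.
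\end{itemize}
For a simply connected planar domain, boundedness amounts to a B\'ekoll\'e--Bonami condition on the derivative of the Riemann map, see \cite{Be86, He02}. The self-improvement of such conditions is studied in \cite{Bo04, APR19}. To our knowledge, \eqref{O} has had a positive answer in every case where $I(\Omega)$ has been determined, and the general problem has remained open.

\subsection{Closed ranges in several variables}
Our main result answers \eqref{O} in the negative, at every exponent.

\begin{TheoremLetter}\label{thm:A}
For every $2<p<\infty$ there is a bounded pseudoconvex domain $\Omega\subseteq\CC^2$ with
\[
I(\Omega)=[p',p].
\]
The domain is biholomorphic to the product of a planar domain and a disc, and its boundary is piecewise real-analytic outside a single point.
\end{TheoremLetter}

Consequently, duality and interpolation impose the only restrictions on $I(\Omega)$.

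\begin{CorollaryLetter}\label{cor:B}
Let $n\geq 2$ and $I\subseteq(1,\infty)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $I=I(\Omega)$ for some bounded pseudoconvex domain $\Omega\subseteq\CC^n$;
\item $I$ is a symmetric interval.
\end{enumerate}
\end{CorollaryLetter}

As in \cite{Ze13}, we use a Hartogs domain $\{|w|<|g(z)|\}$ to pass to a weighted problem in one variable. The new feature is the geometry of the base, which we first describe informally. In the flat metric $|g(z)||\mathrm{d}z|$, the base contains a sequence of long cylinders. After rescaling, each has radius $1$ and length $2T$, and has a hole of radius about $\delta$ halfway along. A holomorphic form with a nonzero period around the hole also has a nonzero period along at least half of the cylinder. The projection onto such a form behaves like an averaging operator, with $L^s$ norm about
\[
\Big(1+\frac{\delta^{2-s}}{T}\Big)^{\frac1s},\quad s>2.
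\]
This is a Muckenhoupt condition tested on one long interval but on none of its subintervals, so it carries no reverse H\"older inequality. For $T=\delta^{2-p}\log\frac1\delta$ it stays bounded as $\delta\to0$ exactly when $s\leq p$. Most of the proof goes into controlling the rest of the Bergman space at the exponent $p$.

\subsection{Planar domains}
Two variables are needed in Theorem~\ref{thm:A}. In the plane, \eqref{O} has a positive answer regardless of the connectivity or the boundary of the domain.

\begin{TheoremLetter}\label{thm:C}
If $\Omega\subseteq\CC$ is a bounded domain, then $I(\Omega)$ is open or equal to $\{2\}$.
\end{TheoremLetter}

The proof follows the scheme used by Shen \cite{Sh05} for Riesz transforms on Lipschitz domains. In place of boundary regularity, we obtain the required Poincar\'e inequality from the assumed $L^p$ bound.

The base of the domain in Theorem~\ref{thm:A} is infinitely connected, and our construction does not settle the smooth case.

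\begin{QuestionLetter}
Does \eqref{O} have a positive answer for bounded pseudoconvex domains with smooth boundary?
\end{QuestionLetter}

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} contains the reduction to one variable and a boundedness criterion for sums of almost disjointly supported subspaces.
\item Section~\ref{sec:cylinder} treats a single perforated cylinder.
\item In Section~\ref{sec:domain} we attach infinitely many cylinders to a disc, and prove Theorem~\ref{thm:A} and Corollary~\ref{cor:B}.
\item In Section~\ref{sec:plane} we prove Theorem~\ref{thm:C}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $2<p<\infty$. The letter $q$ always stands for either of the exponents $p$ and $p'$. Unless we say otherwise, the constants implicit in $\lesssim$, $\gtrsim$ and $\eqsim$ depend only on $p$. We denote the unit disc by $\DD$, area measure by $\mathrm{d}A$, the $L^2$ inner product by $\langle\cdot,\cdot\rangle$, and the holomorphic functions in $L^p(\DD)$ by $A^p(\DD)$.

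For a conformal map $\phi$ we write $\phi^\ast h:=(h\circ\phi)\phi'$. By a change of variables,
\begin{equation}\label{eq:invariance}
\int_E|\phi^\ast h|^s|\phi^\ast g|^{2-s}\dA=\int_{\phi(E)}|h|^s|g|^{2-s}\dA,\qquad
\int_E\phi^\ast h\,\overline{\phi^\ast f}\dA=\int_{\phi(E)}h\bar f\dA.
\end{equation}

We will use the following case of the B\'ekoll\'e--Bonami theorem \cite{BB78}.

\begin{theorem}\label{thm:BB}
Let $1<s<\infty$ and let $t$ be real. Then $P_\DD$ is bounded on $L^s(\DD,|1-z|^t\dA)$ if and only if $-2<t<2(s-1)$.
\end{theorem}

\subsection{Hartogs domains}
Let $B\subseteq\CC$ be a bounded domain and let $g$ be a bounded holomorphic function on $B$ without zeros. We set
\[
\Omega(B,g):=\{(z,w)\in B\times\CC:|w|<|g(z)|\},
\]
and define the space $L^s_g(B)$ through the norm
\[
\|h\|_s:=\Big(\int_B|h|^s|g|^{2-s}\dA\Big)^{\frac1s}.
\]
This is the $L^s$ norm of $h/g$ for the finite measure $|g|^2\dA$. In particular, $L^2_g(B)=L^2(B)$, the space $L^p_g(B)$ embeds continuously into $L^2(B)$, and $|\langle h,f\rangle|\leq\|h\|_p\|f\|_{p'}$.

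\begin{proposition}\label{prop:hartogs}
The set $\Omega=\Omega(B,g)$ is a bounded pseudoconvex domain. For $1<s<\infty$ we have $s\in I(\Omega)$ if and only if $P_B$ is bounded on $L^s_g(B)$.
\end{proposition}

\begin{proof}
The map $(z,\zeta)\mapsto(z,g(z)\zeta)$ is a biholomorphism from $B\times\DD$ onto $\Omega$, so $\Omega$ is pseudoconvex. The operator $UF(z,\zeta):=g(z)F(z,g(z)\zeta)$ is unitary from $L^2(\Omega)$ onto $L^2(B\times\DD)$ and maps one Bergman space onto the other. Hence $UP_\Omega U^{-1}=P_B\otimes P_\DD$. Moreover,
\[
\|F\|_{L^s(\Omega)}^s=\int_\DD\|UF(\cdot,\zeta)\|_s^s\dA(\zeta).
\]
If $P_B$ is bounded on $L^s_g(B)$, then $s\in I(\Omega)$ by Fubini's theorem and the boundedness of $P_\DD$ on $L^s(\DD)$. For the converse, test on functions for which $UF$ is independent of $\zeta$.
\end{proof}

\subsection{Almost disjointly supported subspaces}
The next lemma allows us to treat the parts of a Bergman space one at a time. Its proof is an inf-sup argument of the kind familiar from \cite{Ba71}.

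\begin{lemma}\label{lem:gluing}
Let $(V_j)_{j\in J}$ be a countable family of linear subspaces of $A^2(B)$ whose span $\mathcal{V}$ is dense in $A^2(B)$. Suppose that each $V_j$ carries two norms $N_p$ and $N_{p'}$. Let $E_j\subseteq B$ be pairwise disjoint measurable sets, let $C_0\geq1$ and $\varepsilon_j\geq0$, and assume the following for all $j\in J$:
\begin{enumerate}[(a)]
\item\label{it:a} $\|h\|_q\leq C_0N_q(h)$ for all $h\in V_j$ and $q\in\{p,p'\}$;
\item\label{it:b} $\|h\ind_{B\setminus E_j}\|_q\leq\varepsilon_jN_q(h)$ for all $h\in V_j$ and $q\in\{p,p'\}$;
\item\label{it:c} for every $\varphi\in V_j$ there is an $h\in V_j$ with $N_p(h)\leq1$ and
\[
\Big|\int_{E_j}h\bar\varphi\dA\Big|\geq C_0^{-1}N_{p'}(\varphi).
\]
\end{enumerate}
If $\varepsilon:=\sum_j\varepsilon_j\leq(6C_0^2)^{-1}$, then $\|P_Bf\|_p\leq8C_0^3\|f\|_p$ for all $f\in L^p_g(B)$.
\end{lemma}

\begin{proof}
Let $\varphi=\sum_j\varphi_j$ be a nonzero finite sum with $\varphi_j\in V_j$, scaled so that $\sum_jN_{p'}(\varphi_j)^{p'}=1$. Multiplying the functions in \ref{it:c} by suitable scalars, we find $h_j\in V_j$ with
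\[
N_p(h_j)\leq N_{p'}(\varphi_j)^{p'-1},\qquad\int_{E_j}h_j\bar\varphi_j\dA\geq C_0^{-1}N_{p'}(\varphi_j)^{p'}.
\]
Then $\sum_jN_p(h_j)^p\leq1$. Put
\[
h:=\sum_jh_j,\qquad h^\flat:=\sum_jh_j\ind_{E_j},\qquad\varphi^\flat:=\sum_j\varphi_j\ind_{E_j}.
\]
The disjointness of the $E_j$ gives $\langle h^\flat,\varphi^\flat\rangle\geq C_0^{-1}$ and, together with \ref{it:a}, also $\|h^\flat\|_p,\|\varphi^\flat\|_{p'}\leq C_0$. By \ref{it:b} we have $\|h-h^\flat\|_p,\|\varphi-\varphi^\flat\|_{p'}\leq\varepsilon$. Thus $\|h\|_p,\|\varphi\|_{p'}\leq2C_0$ and
\[
|\langle h,\varphi\rangle|\geq C_0^{-1}-2C_0\varepsilon-\varepsilon^2\geq(2C_0)^{-1}.
\]

Let $Y$ be the closure of $\mathcal{V}$ in $L^p_g(B)$. It is reflexive and contained in $A^2(B)$. We have just shown that
\[
\|\varphi\|_{p'}\leq8C_0^3\|\langle\cdot,\varphi\rangle\|_{Y^\ast},\quad\varphi\in\mathcal{V}.
\]
Hence, for $f\in L^p_g(B)$, the rule $\langle\cdot,\varphi\rangle\mapsto\langle f,\varphi\rangle$ defines a linear functional of norm at most $8C_0^3\|f\|_p$ on a subspace of $Y^\ast$. By the Hahn--Banach theorem and reflexivity, there is a $u\in Y$ with $\|u\|_p\leq8C_0^3\|f\|_p$ and $\langle u,\varphi\rangle=\langle f,\varphi\rangle$ for all $\varphi\in\mathcal{V}$. Since $\mathcal{V}$ is dense in $A^2(B)$, we have $u=P_Bf$.
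\end{proof}

\section{A perforated cylinder}\label{sec:cylinder}

\subsection{The geometry}
For $0<\delta\leq\frac1{16}$ we set
\[
L:=\log\tfrac1\delta,\qquad T:=\delta^{2-p}L,\qquad r:=e^{-T}.
\]
We always take $\delta$ so small that $T\geq4L$, that is, $r\leq\delta^4$. Consider the M\"obius maps
\[
\xi_1(\zeta):=\frac{r^2}{\zeta},\qquad\xi_2(\zeta):=\delta\,\frac{\zeta+r}{\zeta-r},
\]
and the closed discs $K^i:=\{|\xi_i|\geq1\}$. Explicitly,
\[
K^1=\{|\zeta|\leq r^2\},\qquad K^2=\{|\zeta-r|\leq\delta|\zeta+r|\}.
\]
Our perforated cylinder is $\Sigma_\delta:=\DD\setminus(K^1\cup K^2)$ with the metric $|\mathrm{d}\zeta|/|\zeta|$. Accordingly, for $E\subseteq\Sigma_\delta$ we write
\[
[h]_{s,E}:=\Big(\int_E|h|^s|\zeta|^{s-2}\dA\Big)^{\frac1s}.
\]

We define four regions by
\begin{gather*}
E^i:=\{\sqrt\delta<|\xi_i|<1\}\quad(i=1,2),\\
E^3:=\{r/\delta<|\zeta|<\delta\},\qquad E^4:=\{r^2/\delta<|\zeta|<\delta r\}.
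\end{gather*}
Since $K^2\cup E^2\subseteq\{r/2<|\zeta|<2r\}$, these are pairwise disjoint subsets of $\Sigma_\delta\cap\{|\zeta|<\delta\}$. The involution $\xi_1$ preserves $\Sigma_\delta$ and its metric, and it exchanges $E^3$ and $E^4$.

\subsection{Four spaces of holomorphic functions}
Let
\[
\alpha(\zeta):=\frac1{\zeta-r},\qquad\beta(\zeta):=\xi_1^\ast\alpha(\zeta)=\frac1{\zeta-r}-\frac1\zeta.
\]
We introduce four spaces, each with a pair of norms $n_p$, $n_{p'}$:
\begin{align*}
V^1&:=\{\xi_1^\ast H:H\in A^p(\DD)\},& n_q(\xi_1^\ast H)&:=\|H\|_{L^q(\DD)},\\
V^2&:=\{\xi_2^\ast H:H\in A^p(\DD)\},& n_q(\xi_2^\ast H)&:=(2\delta)^{\frac2q-1}\|H\|_{L^q(\DD)},\\
V^3&:=\CC\alpha,& n_q(c\alpha)&:=|c|T^{\frac1q},\\
V^4&:=\CC\beta,& n_q(c\beta)&:=|c|T^{\frac1q}.
\end{align*}
All of these functions are holomorphic on $\CC\setminus(K^1\cup K^2)$ and vanish at infinity.

\begin{proposition}\label{prop:cylinder}
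There are numbers $\varepsilon(\delta)$, tending to $0$ as $\delta\to0$, such that the following hold for all sufficiently small $\delta$ and all $1\leq i\leq4$:
\begin{enumerate}[(a)]
\item\label{it:ca} $[h]_{q,\Sigma_\delta}\lesssim n_q(h)$ for all $h\in V^i$;
\item\label{it:cb} $[h]_{q,\Sigma_\delta\setminus E^i}\leq\varepsilon(\delta)n_q(h)$ for all $h\in V^i$;
\item\label{it:cc} for every $\varphi\in V^i$ there is an $h\in V^i$ with $n_p(h)\leq1$ and $|\int_{E^i}h\bar\varphi\dA|\gtrsim n_{p'}(\varphi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $i\in\{1,2\}$. We have
\[
\frac1\zeta=\xi_1^\ast\Big(-\frac1\xi\Big)=\xi_2^\ast\Big(-\frac{2\delta}{\xi^2-\delta^2}\Big),
\]
so \eqref{eq:invariance} gives
\begin{equation}\label{eq:xicoordinates}
\begin{split}
[\xi_1^\ast H]_{s,E}^s&=\int_{\xi_1(E)}|H|^s|\xi|^{s-2}\dA,\\
[\xi_2^\ast H]_{s,E}^s&=(2\delta)^{2-s}\int_{\xi_2(E)}|H|^s|\xi^2-\delta^2|^{s-2}\dA.
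\end{split}
\end{equation}
The weights $|\xi|^{q-2}$ and $|\xi^2-\delta^2|^{q-2}$ are comparable to $1$ on $\{\frac12\leq|\xi|<1\}$. For $\delta\leq\rho\leq\frac12$ we have
\[
\int_{|\xi|\leq\rho}|\xi|^{q-2}\dA\lesssim\rho^q,\qquad\int_{|\xi|\leq\rho}|\xi^2-\delta^2|^{q-2}\dA\lesssim\rho^{2q-2}.
\]
The second estimate follows by applying the Cauchy--Schwarz inequality to the factors $|\xi\pm\delta|^{q-2}$, since $2(q-2)>-2$. By the mean value inequality,
\begin{equation}\label{eq:meanvalue}
\sup_{|\xi|\leq1/2}|H(\xi)|\lesssim\|H\|_{L^q(\DD)}.
\end{equation}
Taking $\rho=\frac12$ now proves \ref{it:ca}, and taking $\rho=\sqrt\delta$ proves \ref{it:cb}.

For \ref{it:cc}, we may assume that $\varphi=\xi_i^\ast\Phi$ with $\|\Phi\|_{L^{p'}(\DD)}=1$. The function $H:=P_\DD(|\Phi|^{p'-2}\Phi)$ satisfies $\|H\|_{L^p(\DD)}\lesssim1$ and $\int_\DD H\bar\Phi\dA=1$. By \eqref{eq:meanvalue}, the disc $\{|\xi|\leq\sqrt\delta\}$ contributes $O(\delta)$ to this integral. For small $\delta$ we therefore have
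\[
\Big|\int_{E^i}(\xi_i^\ast H)\bar\varphi\dA\Big|\geq\frac12,\qquad n_p(\xi_i^\ast H)\,n_{p'}(\varphi)=\|H\|_{L^p(\DD)}\lesssim1.
\]
Normalizing $\xi_i^\ast H$ gives \ref{it:cc}.

Next let $i=3$. The disc $K^2$ contains $\{|\zeta-r|\leq\delta r\}$, so the substitution $\zeta=r\omega$ yields
\[
[\alpha]_{q,\Sigma_\delta\cap\{|\zeta|<2r\}}^q\leq\int_{|\omega|<2,\,|\omega-1|>\delta}\frac{|\omega|^{q-2}}{|\omega-1|^q}\dA\lesssim\delta^{2-p}.
\]
For $|\zeta|\geq2r$ we have $|\alpha|^q|\zeta|^{q-2}\eqsim|\zeta|^{-2}$. It follows that
\[
[\alpha]_{q,E^3}^q\lesssim T,\qquad[\alpha]_{q,\Sigma_\delta\setminus E^3}^q\lesssim\delta^{2-p}+L=\big(L^{-1}+\delta^{p-2}\big)T.
\]
This proves \ref{it:ca} and \ref{it:cb}. Since
\[
\int_{E^3}|\alpha|^2\dA\eqsim T-2L\eqsim T,
\]
assertion \ref{it:cc} holds with $h=T^{-1/p}\alpha$. The case $i=4$ follows from the case $i=3$ by applying $\xi_1^\ast$.
\end{proof}

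\section{A domain with a closed range}\label{sec:domain}

\subsection{The construction}
Let $(\delta_k)_{k\geq1}$ be a sequence tending to $0$ whose terms are small enough for Proposition~\ref{prop:cylinder} to apply. It will be specified in the proof of Proposition~\ref{prop:upper}, and no implicit constant depends on it. We indicate by a subscript $k$ the objects of Section~\ref{sec:cylinder} with $\delta=\delta_k$. Put
\[
\eta:=\frac1{p-2},\qquad g_0(z):=(1-z)^\eta.
\]

For $0<a_k<1$, consider the involution $b_k(z):=\frac{a_k-z}{1-a_kz}$ of $\DD$ and the disc
\[
U_k:=\{|b_k|<1-2^{-k-1}\}\supseteq\{|b_k|<\tfrac34\}.
\]
This disc is relatively compact in $\DD$ and shrinks to the point $1$ as $a_k\to1$. We can therefore choose the $a_k$ inductively so that the $U_k$ are pairwise disjoint and
\begin{equation}\label{eq:ak}
(1-a_k)^\eta\leq r_k^2/k.
\end{equation}
Each point of $\DD$ lies in at most one $U_k$, and $\prod_k(1-2^{-k-1})\geq\frac12$. Hence the Blaschke product $b:=\prod_kb_k$ converges, and
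\begin{equation}\label{eq:blaschke}
\tfrac12|b_k|\leq|b|\leq|b_k|\ \text{ on }U_k,\qquad\tfrac14\leq|b|\leq1\ \text{ on }\DD\setminus\bigcup_k\{|b_k|<\tfrac12\}.
\end{equation}

We define
\[
B:=\DD\setminus\bigcup_kb_k(K_k^1\cup K_k^2),\qquad g:=\frac{g_0}{b}.
\]
The removed discs are pairwise disjoint and accumulate only at $1$, so $B$ is a domain. On $B\cap\{|b_k|<\frac12\}$ we have $|1-z|\leq3(1-a_k)$ and $|b|\geq r_k^2/2$, so $|g|\lesssim1/k$ by \eqref{eq:ak}. On the rest of $B$ we have $|g|\leq4|1-z|^\eta$. Thus $g$ is bounded on $B$ and tends to $0$ at $1$. It is holomorphic and zero-free near $\overline B\setminus\{1\}$. In particular, the boundary of $\Omega(B,g)$ is piecewise real-analytic outside the point $(1,0)$.

A direct computation gives
\begin{equation}\label{eq:pullback}
|b_k^\ast g_0(\zeta)|=c_k\frac{|1+\zeta|^\eta}{|1-a_k\zeta|^{2+\eta}},\qquad c_k:=(1-a_k)^\eta(1-a_k^2).
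\end{equation}
Combined with \eqref{eq:blaschke}, this shows that
\begin{equation}\label{eq:local}
|b_k^\ast g_0(\zeta)|\eqsim c_k,\qquad|b_k^\ast g(\zeta)|\eqsim\frac{c_k}{|\zeta|}\qquad\text{for }0<|\zeta|<\tfrac34.
\end{equation}

\subsection{Boundedness at the endpoint}
We now define the spaces to which Lemma~\ref{lem:gluing} will be applied. For $h$ holomorphic on $\DD$, set
\[
N_q(h):=\Big(\int_\DD|h|^q|g_0|^{2-q}\dA\Big)^{\frac1q}.
\]
Let $V_0$ be the space of such $h$ with $N_p(h)<\infty$, and let $E_0:=\DD\setminus\bigcup_k\{|b_k|<\delta_k\}$. Since $|g_0|^{2-p}=|1-z|^{-1}$, the space $V_0$ is contained in $A^2(\DD)$ and contains all bounded holomorphic functions on $\DD$.

For $k\geq1$ and $1\leq i\leq4$, set
\[
V_{k,i}:=b_k^\ast V_k^i,\qquad E_{k,i}:=b_k(E_k^i),\qquad N_q(b_k^\ast h):=c_k^{\frac2q-1}n_q(h).
\]
The sets $E_0$ and $E_{k,i}$ are pairwise disjoint subsets of $B$.

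\begin{lemma}\label{lem:V0}
Let $\delta_\ast:=\sup_k\delta_k$. Every $h\in V_0$ satisfies
\begin{equation}\label{eq:V0}
\int_\DD|h|^q|g|^{2-q}\dA\lesssim N_q(h)^q,\qquad\int_{\DD\setminus E_0}|h|^q|g|^{2-q}\dA\lesssim\delta_\ast^qN_q(h)^q.
\end{equation}
If $\delta_\ast$ is small enough, then for every $\varphi\in V_0$ there is an $h\in V_0$ with $N_p(h)\leq1$ and $|\int_{E_0}h\bar\varphi\dA|\gtrsim N_{p'}(\varphi)$.
\end{lemma}

\begin{proof}
Let $0<\rho\leq\frac12$. By \eqref{eq:invariance}, \eqref{eq:local} and the mean value inequality for $b_k^\ast h$,
\[
\int_{|b_k|<\rho}|h|^q|g|^{2-q}\dA\lesssim\rho^qc_k^{2-q}\sup_{|\zeta|\leq1/2}|b_k^\ast h|^q\lesssim\rho^q\int_{U_k}|h|^q|g_0|^{2-q}\dA.
\]
Summing over $k$ with $\rho=\delta_k$ gives the second estimate in \eqref{eq:V0}. Summing with $\rho=\frac12$, and using \eqref{eq:blaschke} on the rest of $\DD$, gives the first.

Now let $N_{p'}(\varphi)=1$ and put $F:=|\varphi|^{p'-2}\varphi|g_0|^{2-p'}$. Then $\int_\DD|F|^p|g_0|^{2-p}\dA=1$. By Theorem~\ref{thm:BB} with $t=-1$, the function $h:=P_\DD F$ satisfies $N_p(h)\lesssim1$. Moreover,
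\[
\int_\DD h\bar\varphi\dA=\int_\DD F\bar\varphi\dA=1.
\]
By H\"older's inequality and \eqref{eq:V0}, the set $\DD\setminus E_0$ contributes $O(\delta_\ast^2)$ to the first integral. It remains to normalize $h$.
\end{proof}

\begin{lemma}\label{lem:transplant}
Let $h\in V_k^i$, and let $E$ be either $\Sigma_{\delta_k}$ or $\Sigma_{\delta_k}\setminus E_k^i$. Then
\[
\|(b_k^\ast h)\ind_{B\cap b_k(E)}\|_q\lesssim c_k^{\frac2q-1}[h]_{q,E}.
\]
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:totalweight}
\int_\DD|b_k^\ast g|^{2-q}\dA\lesssim\int_\DD|b_k^\ast g_0|^{2-q}\dA\lesssim c_k^{2-q}.
\end{equation}
The first inequality is \eqref{eq:V0} for the function $b_k'$, whose pull-back under $b_k$ is the constant $1$. For the second, we use \eqref{eq:pullback} and $|1-\zeta|\leq2|1-a_k\zeta|$ to obtain
\[
\Big|\frac{b_k^\ast g_0}{c_k}\Big|^{2-p}\lesssim|1+\zeta|^{-1},\qquad
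\Big|\frac{b_k^\ast g_0}{c_k}\Big|^{2-p'}\lesssim|1-\zeta|^{-(2+\eta)(2-p')}.
\]
Both bounds are integrable on $\DD$, because $(2+\eta)(2-p')=2-\frac1{p-1}$.

By \eqref{eq:invariance}, it suffices to show that $\int_E|h|^q|b_k^\ast g|^{2-q}\dA\lesssim c_k^{2-q}[h]_{q,E}^q$. The part where $|\zeta|<\frac12$ is covered by \eqref{eq:local}. The function $h$ is holomorphic for $|\zeta|>\frac14$ and vanishes at infinity, and $E$ contains the annulus $\{\frac14<|\zeta|<\frac34\}$. Hence
\[
\sup_{|\zeta|\geq1/2}|h|=\max_{|\zeta|=1/2}|h|\lesssim[h]_{q,E}.
\]
Together with \eqref{eq:totalweight}, this covers the part where $|\zeta|\geq\frac12$.
\end{proof}

The last ingredient is density, for which we use the classical Cauchy transform argument, see \cite{Ha68}.

\begin{lemma}\label{lem:density}
The span $\mathcal{V}$ of $V_0$ and the spaces $V_{k,i}$ is dense in $A^2(B)$.
\end{lemma}

\begin{proof}
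The previous two lemmas and Proposition~\ref{prop:cylinder} show that $\mathcal{V}\subseteq L^p_g(B)$, so $\mathcal{V}\subseteq A^2(B)$. We claim that $(z-c)^{-1}\in\mathcal{V}$ for every $c\notin\overline B$. If $|c|>1$, this function lies in $V_0$. Otherwise $\zeta_0:=b_k(c)$ is an interior point of some $K_k^i$, and
\[
\frac1{z-c}=b_k^\ast\Big(\frac1{\zeta-\zeta_0}\Big)-b_k^\ast\Big(\frac1{\zeta-1/a_k}\Big).
\]
The last term belongs to $V_0$. If $i=2$, then $(\zeta-\zeta_0)^{-1}-\alpha_k$ has its poles in the interior of $K_k^2$ and is $O(|\zeta|^{-2})$ at infinity, so it belongs to $V_k^2$. If $i=1$, then likewise $(\zeta-\zeta_0)^{-1}-\zeta^{-1}\in V_k^1$, while $\zeta^{-1}=\alpha_k-\beta_k$. This proves the claim.

Suppose that $h\in A^2(B)$ is orthogonal to $\mathcal{V}$, and let
\[
u(c):=\frac1\pi\int_B\frac{\overline{h(z)}}{c-z}\dA(z).
\]
Then $u\in H^1_{\mathrm{loc}}(\CC)$ and $\bar\partial u=\bar h\ind_B$. By the claim, $u=0$ almost everywhere outside $B$.

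We check that every $u\in H^1(\CC)$ with this last property lies in $H^1_0(B)$. By truncating its real and imaginary parts, we may assume that $u$ is bounded. Choose logarithmic cut-off functions $0\leq\chi_m\leq1$ that vanish near $1$ and satisfy $\chi_m\to1$ almost everywhere and $\|\nabla\chi_m\|_{L^2(\CC)}\to0$. Then $\chi_mu\to u$ in $H^1(\CC)$. Near each point of $\partial B\setminus\{1\}$, the boundary is a circular arc with $B$ on one side of it. Hence $\chi_mu\in H_0^1(B)$, and so $u\in H^1_0(B)$.

As $h$ is holomorphic, we conclude that $\int_B|h|^2\dA=\int_Bh\,\bar\partial u\dA=0$.
\end{proof}

\begin{proposition}\label{prop:upper}
The sequence $(\delta_k)$ can be chosen so that $P_B$ is bounded on $L^p_g(B)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:V0} verifies conditions \ref{it:a}--\ref{it:c} of Lemma~\ref{lem:gluing} for $V_0$. For the spaces $V_{k,i}$, conditions \ref{it:a} and \ref{it:b} follow from Proposition~\ref{prop:cylinder} and Lemma~\ref{lem:transplant}. Condition \ref{it:c} follows from Proposition~\ref{prop:cylinder}, from \eqref{eq:invariance}, and from the identity $c_k^{2/p-1}c_k^{2/p'-1}=1$.

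The resulting constant $C_0$ depends only on $p$, and
\[
\sum_j\varepsilon_j\lesssim\sup_k\delta_k+\sum_k\varepsilon(\delta_k).
\]
We can thus choose $\delta_k\to0$ so that the left-hand side is at most $(6C_0^2)^{-1}$. In view of Lemma~\ref{lem:density}, Lemma~\ref{lem:gluing} applies.
\end{proof}

\subsection{Unboundedness beyond the endpoint}
For the lower bound, we test the projection on a function that represents the period around $K_k^2$.

\begin{proposition}\label{prop:lower}
If $s>p$, then $P_B$ is not bounded on $L^s_g(B)$.
\end{proposition}

\begin{proof}
Suppose that $P_B$ has norm $M<\infty$ on $L^s_g(B)$. In this proof, implicit constants may also depend on $s$. We fix $k$ and drop it from the notation for the objects of Section~\ref{sec:cylinder}.

For $h$ holomorphic on $\Sigma_\delta\cap\{|\zeta|<\frac34\}$, let $\ell(h):=\frac1{2\pi i}\oint h\,\mathrm{d}\zeta$, where the contour winds once around $K^2$ and not around $K^1$. By Cauchy's theorem, $\ell(h)$ is the coefficient of $\zeta^{-1}$ in the Laurent series of $h$ on $E^3$, minus the corresponding coefficient on $E^4$. For both annuli, the logarithm of the ratio of the radii is $T-2L$. Therefore
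\[
\ell(h)=\int h\bar f\dA,\qquad\text{where }f(\zeta):=\frac{\ind_{E^3}(\zeta)-\ind_{E^4}(\zeta)}{2\pi(T-2L)\,\zeta}.
\]
Note that $[f]_{s,\Sigma_\delta}\eqsim T^{\frac1s-1}$.

Let $u:=P_B(b_k^\ast f)$ and $h:=b_k^\ast u$. By \eqref{eq:invariance},
\[
\ell(h)=\langle u,b_k^\ast f\rangle=\|u\|_2^2,\qquad1=\ell(\alpha)=\langle b_k^\ast\alpha,b_k^\ast f\rangle=\langle b_k^\ast\alpha,u\rangle.
\]
Since
\[
\|b_k^\ast\alpha\|_2^2\leq\int_{\delta r<|\zeta-r|<2}|\alpha|^2\dA\lesssim T,
\]
it follows that $\ell(h)\gtrsim T^{-1}$.

On the other hand, write $h=\xi_2^\ast H$ on $E^2$. Computing $\ell(h)$ over the circles $|\xi_2|=\rho$, averaging over $\frac12<\rho<1$, and using \eqref{eq:xicoordinates}, we obtain
\[
|\ell(h)|\lesssim\|H\|_{L^s(\{1/2<|\xi|<1\})}\lesssim\delta^{1-\frac2s}[h]_{s,E^2}.
\]
By \eqref{eq:local},
\[
[h]_{s,E^2}\lesssim c_k^{1-\frac2s}\|u\|_s\leq Mc_k^{1-\frac2s}\|b_k^\ast f\|_s\lesssim M[f]_{s,\Sigma_\delta}\lesssim MT^{\frac1s-1}.
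\]
Combining these estimates gives
\[
M^s\gtrsim\frac{\delta_k^{2-s}}{T_k}=\frac{\delta_k^{p-s}}{\log(1/\delta_k)}.
\]
The right-hand side tends to infinity as $k\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $(\delta_k)$ as in Proposition~\ref{prop:upper} and let $\Omega:=\Omega(B,g)$. By Propositions~\ref{prop:hartogs}, \ref{prop:upper} and \ref{prop:lower}, $\Omega$ is a bounded pseudoconvex domain and $p$ is the largest element of $I(\Omega)$. Since $I(\Omega)$ is a symmetric interval, it equals $[p',p]$. The other properties were noted during the construction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Only (ii)$\Rightarrow$(i) needs proof. The tensor product argument in Proposition~\ref{prop:hartogs} shows that $I(\Omega\times\DD)=I(\Omega)$, so we may assume that $n=2$. Theorem~\ref{thm:A} provides the intervals $[p',p]$, and the bidisc provides $(1,\infty)$.

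The remaining intervals are known to occur \cite{Ze13}, and we recall why. For $g(z)=(1-z)^{2/(p-2)}$, Theorem~\ref{thm:BB} gives $I(\Omega(\DD,g))=(p',p)$. For $g(z)=\exp(-\frac{1+z}{1-z})$, the function $P_\DD(4\cdot\ind_{\{|z|<1/2\}})=1$ does not belong to $L^s_g(\DD)$ for any $s>2$, so $I(\Omega(\DD,g))=\{2\}$.
\end{proof}

\section{Self-improvement in the plane}\label{sec:plane}

We write $D(y,\rho)$ for the disc with centre $y$ and radius $\rho$, and $\lambda D$ for the concentric dilate of a disc $D$. We let $v_D$ be the mean of $v$ over $D$, and put $\langle v\rangle_{s,D}:=((|v|^s)_D)^{1/s}$. We need the following two results.

\begin{theorem}[{Local Gehring lemma, \cite[Chapter~V]{Gi83}}]\label{thm:gehring}
Let $O\subseteq\CC$ be open. Suppose that $v\in L^p_{\mathrm{loc}}(O)$ satisfies $\langle v\rangle_{p,D}\leq C\langle v\rangle_{2,2D}$ whenever $2D\subseteq O$. Then there are $p_1>p$ and $C_1>0$, depending only on $p$ and $C$, such that $\langle v\rangle_{p_1,D}\leq C_1\langle v\rangle_{2,4D}$ whenever $8D\subseteq O$.
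\end{theorem}

\begin{theorem}[{\cite[Theorem~3.1]{Sh05}}]\label{thm:shen}
Let $S$ be a bounded sublinear operator on $L^2(\CC)$ and let $p_1>2$. Suppose that there is a $C>0$ such that $\langle Sf\rangle_{p_1,D}\leq C\langle Sf\rangle_{2,4D}$ for all discs $D$ and all bounded, compactly supported $f$ that vanish on $8D$. Then $S$ is bounded on $L^s(\CC)$ for $2<s<p_1$.
\end{theorem}

Let $\Omega\subseteq\CC$ be a bounded domain, and extend functions in $H_0^1(\Omega)$ by zero. The space $\{\partial\psi:\psi\in H_0^1(\Omega)\}$ is closed in $L^2(\Omega)$, and by Weyl's lemma its orthogonal complement is $A^2(\Omega)$. Let $Q$ be the orthogonal projection of $L^2(\CC)$ onto this space, so that $Qf=f-P_\Omega(f|_\Omega)$ on $\Omega$. We define $u_f\in H_0^1(\Omega)$ by $\partial u_f=Qf$.

\begin{lemma}\label{lem:RH}
Suppose that $p\in I(\Omega)$. Then there is a $C>0$ such that, for every disc $D$ and every $f\in L^2(\CC)$ that vanishes on $2D$,
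\[
\langle\nabla u_f\rangle_{p,D}\leq C\langle\nabla u_f\rangle_{2,2D}.
\]
\end{lemma}

\begin{proof}
Here implicit constants may also depend on the $L^p$ norm of $P_\Omega$, which is unchanged when $\Omega$ is translated or dilated. Write $u:=u_f$. After covering $D$ by a bounded number of discs of one twelfth of its radius and rescaling, it suffices to show that
\begin{equation}\label{eq:RHgoal}
\|\nabla u\|_{L^p(D(0,1/4))}\lesssim\|\nabla u\|_{L^2(D(0,3))}\quad\text{if $f=0$ on $D(0,3)$}.
\end{equation}

Let $|y|<\frac12$, and let $\chi\in C_c^\infty(D(y,2))$ be a standard cut-off function equal to $1$ on $D(y,1)$. Put
\[
G:=\frac1{\pi z}\ast(\bar\partial\chi\,\partial u).
\]
As $p>2$, Young's inequality and the decay of the kernel at infinity give $\|G\|_{L^p(\CC)}\lesssim\|\nabla u\|_{L^2(D(y,2))}$. The function $\partial u$ is holomorphic on $\Omega\cap D(0,3)$, so $\chi\partial u-G\in A^2(\Omega)$. Hence
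\[
\partial(\chi u)=Q\big(\partial(\chi u)\big)=Q(u\,\partial\chi+G).
\]
The operator $Q$ and the Beurling transform and its inverse are bounded on $L^p(\CC)$. Together with the Sobolev--Poincar\'e inequality, this gives
\begin{equation}\label{eq:localLp}
\|\nabla u\|_{L^p(D(y,1))}\lesssim\|\nabla u\|_{L^2(D(0,3))}+|u_{D(y,2)}|.
\end{equation}
In particular, we may take $u$ to be continuous on each of the discs $D(y,1)$. There are now two cases.

Suppose first that $u(y)=0$ for some $|y|<\frac12$. For $0<\rho<1$, the Morrey and Poincar\'e inequalities yield
\[
|u_{D(y,2)}|\leq|u_{D(y,\rho)}|+|u_{D(y,2)}-u_{D(y,\rho)}|\lesssim\rho^{1-\frac2p}\|\nabla u\|_{L^p(D(y,1))}+\rho^{-1}\|\nabla u\|_{L^2(D(0,3))}.
\]
We insert this into \eqref{eq:localLp} and fix $\rho$ so small that the first term is absorbed by the left-hand side. Since $D(0,\frac14)\subseteq D(y,1)$, this proves \eqref{eq:RHgoal}.

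Suppose next that $u$ has no zero in $D(0,\frac12)$, and let $\psi\in C_c^\infty(D(0,\frac12))$. Then $\psi/u\in W^{1,p}(\CC)$. As $p>2$, multiplication by such a function preserves $H_0^1(\Omega)$. Thus $\psi=(\psi/u)u\in H_0^1(\Omega)$, and
\[
\langle\partial u,\partial\psi\rangle=\langle f,\partial\psi\rangle=0.
\]
Hence $u$ is harmonic in $D(0,\frac12)$, and \eqref{eq:RHgoal} follows from the mean value property of $\nabla u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $I(\Omega)$ contains some $p>2$. The sublinear operator $Sf:=|\nabla u_f|$ is bounded on $L^2(\CC)$. By Lemma~\ref{lem:RH} and Theorem~\ref{thm:gehring}, it satisfies the hypothesis of Theorem~\ref{thm:shen} for some $p_1>p$. Thus $S$, and with it $Q$ and $P_\Omega$, is bounded on $L^s$ for $2<s<p_1$. It follows that if $I(\Omega)\neq\{2\}$, then $I(\Omega)$ has no largest element. Being a symmetric interval, it is then open.
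\end{proof}

\end{document}
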